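# Generic Control Systems Admit no Solution by Equations of Low Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectories of a flat system are obtained from arbitrary functions without integration, and those of a Liouvillian system by quadratures. For every system with $n$ states and $m$ inputs, they are obtained by integrating $n-m$ coupled nonlinear equations. We ask whether this number can be lowered by a finite cascade of differential equations, with any number of auxiliary variables and with linear equations of any order allowed. For a generic system it cannot be lowered at all. For generic control-affine and driftless systems, every cascade contains a nonlinear block of dimension at least $n-1-m(m+1)/2$. This bound is exact for control-affine systems with one input and driftless systems with two inputs. We also give explicit rational systems for which $n-m$ is optimal. The proofs rest on the fact that the last integration in a cascade produces a continuum of states governed by the same finite-dimensional system.

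## I. INTRODUCTION

The problem of expressing the solutions of an underdetermined system of ordinary differential equations through arbitrary functions goes back to Monge. Hilbert [1] showed that $z'=(y'')^2$ cannot be solved in this way without an integration. Cartan [2] determined the systems with one arbitrary function that can. In control theory, the problem concerns a system

$$\dot x=f(x,u)\tag{1}$$

with $n$ states and $m<n$ inputs. The flat systems of Fliess, Lévine, Martin and Rouchon [3] need no integration. They are exceptional: using the ruled manifold criterion of [4], [5], Rouchon [4] proved that a generic system (1) is not linearizable by dynamic feedback.

Several notions describe the integration that remains for a non-flat system. The defect [3] counts the equations left over by a largest flat subsystem. Chelouah [6], [7] calls a system Liouvillian if these equations reduce to quadratures. Examples include two rolling surfaces, one of which has a symmetry of revolution [8]. For distributions of rank two, Kruglikov [9] relates quadratures to solvable symmetry algebras. He also counts functional parameters to show that, for $n>5$, a generic such distribution does not arise from a smaller one by adding a scalar equation.

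A solution formula, however, need not be a decomposition of the system in its own variables. We consider all formulas of the form

$$\begin{aligned}\dot z^i&=a^i(\bar w,z^1,\dots,z^i),\qquad i=1,\dots,p,\\ x&=\varphi(\bar w,z),\qquad u=\psi(\bar w,z).\end{aligned}\tag{2}$$

Here $w$ is a vector of arbitrary functions, $\bar w=(t,w,\dot w,\dots,w^{(q)})$, and each block $z^i$ is a vector. The integers $p$ and $q$ and the dimension of $w$ are unrestricted, and $a^i,\varphi,\psi$ are any smooth maps.

**Remark 1.** The variables $w$ and $z$ need not be functions of $x$, $u$ and their derivatives. For instance, $\dot x_2=x_2^2+a(x_1,\dot x_1)$ is solved by $x_2=-\dot z/z$ with $\ddot z+az=0$, and $z$ cannot be recovered from $x$. An obstruction to (2) must therefore cover auxiliary systems of unbounded dimension.

The results cited above either admit no integration or concern symmetries and decompositions of the system itself. To our knowledge, it has been open whether unrestricted cascades (2) reduce every controllable system to linear equations, or at least to equations of bounded order. We show that they do not. Call the largest dimension of a nonlinear block the *width* of (2). For generic systems, we prove that the least width of a formula for the general solution is as follows.

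| Class | Least width |
|---|---|
| general systems (1) | exactly $n-m$ |
| control-affine, $m=1$ | exactly $n-2$ |
| driftless, $m=2$, $n\ge5$ | exactly $n-4$ |
| control-affine or driftless, any $m$ | between $n-1-\frac{m(m+1)}2$ and $n-m$ |

The phenomenon is not confined to the smooth category. For $n\ge2$, the rational single-input system

$$\dot x_j=\frac{u^{j-1}}{\Pi^n},\quad j=1,\dots,n,\qquad \Pi=\prod_{l=1}^{2n-1}(u-l)\prod_{i=1}^n(u-x_i),\tag{3}$$

has least width $n-1$.

As in irreducibility proofs for the Painlevé equations [10], we examine the last step of a tower of integrations. Apart from the constructions in the Appendix, the tools taken from the literature are multijet transversality, elementary semialgebraic and algebraic geometry, and a standard fact on filtered modules.

## II. PRELIMINARIES

All maps are smooth. The state ranges over an open set $\mathcal X\subset\mathbb R^n$ and the input over an open set $\mathcal U\subset\mathbb R^m$. We distinguish three classes.

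- **(G)** General systems, with $\operatorname{rank}\partial_uf=m$. Their *data* is the map $f$ on $\mathcal X\times\mathcal U$.
- **(A)** Control-affine systems $f=f_0+\sum_{i=1}^m u_if_i$, with $f_0,\dots,f_m$ pointwise independent.
- **(D)** Driftless systems $f=\sum_{i=1}^m u_if_i$, with $m\ge2$ and $f_1,\dots,f_m$ pointwise independent.

In (A) and (D), $\mathcal U=\mathbb R^m$ and the data is the tuple of vector fields, regarded as a map on $\mathcal X$.

**Definition 2.** Let $D$ be the total time derivative along (2). The equations (2), defined on an open set of points $(\bar w,z)$, form a *cascade* for (1) if $D\varphi=f(\varphi,\psi)$ identically. A block is *linear* if $a^i$ is affine in $z^i$. The *width* of the cascade is the largest dimension of a block that is not linear, or $0$ if there is none.

The cascade is *general* if, for every $k$, the map
$$(t,\varphi,D\varphi,\dots,D^k\varphi)\tag{4}$$
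has rank $1+n+km$ at some point. The *width of the system* is the least width of a general cascade.

The $k$-jets of trajectories of (1) form a manifold of dimension $1+n+km$. By Sard's theorem, a cascade that is not general produces only a null set of these jets for some $k$. Flat and Liouvillian systems have width $0$. Note also that $\varphi$ cannot depend on $w^{(q)}$, since $D\varphi$ does not involve $w^{(q+1)}$.

For a map $g:O\to\mathbb R^l$ on an open set $O\subset\mathbb R^N$, let $T^k_ag$ be the Taylor polynomial of degree $k$ of $g(a+\cdot)$ at $0$. Let $J^k$ be the space of polynomial maps $\mathbb R^N\to\mathbb R^l$ of degree at most $k$.

**Definition 3.** The map $g$ is *jet-generic* if, for every $k$ and every semialgebraic set $A\subset J^k$ of codimension greater than $N$, only finitely many $a\in O$ satisfy $T^k_ag\in A$.

**Proposition 4.** *Jet-generic maps form a residual set in the Whitney $C^\infty$ topology.*

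*Proof.* Every semialgebraic set lies in the zero set of one real polynomial, with no increase of dimension [11]. Fix $k$ and a bound on the degree of this polynomial. The polynomials within this bound whose zero set has codimension greater than $N$ form a semialgebraic set, say of dimension $\delta$.

Put $\ell=\delta+1$. The $\ell$-tuples lying in a common zero set of this kind form a semialgebraic subset of $(J^k)^\ell$. Its codimension is at least $\ell(N+1)-\delta>\ell N$.

By the multijet transversality theorem [12, Ch. II, §4], for a residual set of $g$ the map $(a_1,\dots,a_\ell)\mapsto(T^k_{a_i}g)_i$, defined on tuples of distinct points, is transverse to the finitely many strata of this subset. It therefore misses them. Now intersect over all $k$ and all degree bounds. □

The next proposition isolates the last integration of a cascade.

**Proposition 5.** *Suppose that (1) has a general cascade of width at most $d$. After a permutation of the state components, there are a control system on an open box with state $(y,\beta,\sigma,c)$ and total derivative $D$, and maps*
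$$\pi(y,\sigma,c)=(\sigma,Z(y,\sigma,c)),\qquad\psi(y,\beta,\sigma,c),$$
*such that $t$ is a component of $y$, $e:=\dim\sigma\le d$, and*
$$Dy=h(y,\beta),\qquad Dc=0,\qquad D\pi=f(\pi,\psi).\tag{5}$$
*Moreover:*

*(a) $\partial_{(\sigma,c)}\pi$ vanishes nowhere.*

*(b) $\partial_\beta D\pi$ does not vanish identically.*

*(c) For some $k$ exceeding the dimension of the box by at least two, $(t,\pi,\dots,D^k\pi)$ attains the rank $1+n+km$ above every point of the box.*

Write $\xi=(\xi',\xi'')\in\mathbb R^e\times\mathbb R^{n-e}$ and $\nu\xi=\xi''-Z_\sigma\xi'$. The matrix $\nu$ depends on $(y,\sigma,c)$ and has rank $n-e$. By the chain rule, (5) gives

$$Z_y\,h(y,\beta)=\nu f(\pi,\psi).\tag{6}$$

*Proof.* Let $M$ be the number of variables $(\bar w,z)$, and fix $k\ge M^2+2M+2$. The points above which (4) attains full rank form a nonempty open set. Restrict the cascade to a box inside it.

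Regard the equations $Dw^{(j)}=w^{(j+1)}$, for $j=q-1,\dots,0$, as linear blocks preceding $z^1$. Since $\varphi$ is not a function of $t$ alone, there is a last block on which it depends. Call this block $z$. Discard the later blocks and freeze their variables in $\psi$. Let $b$ collect all variables preceding $z$, including $t$ and $w^{(q)}$.

If the block is not linear, then $\dim z\le d$, and no variable $c$ is needed. If it is linear, say $\dot z=A(b)z+\alpha(b)$, adjoin to $b$ a vector $\zeta$ and a matrix $\Psi$ near the identity, with
$$\dot\zeta=A\zeta+\alpha,\qquad\dot\Psi=A\Psi.$$
Then substitute $z=\zeta+\Psi c$, where $\dot c=0$ and $c$ is near $0$. This substitution is a submersion commuting with $D$, so it preserves the rank condition. It leaves no variable $z$, and at most $M^2+2M$ variables in total.

In both cases we now have $\varphi=\varphi(b,z,c)$ with $\dim z\le d$. On a smaller box, $\partial_{(z,c)}\varphi\neq0$ and $\partial_z\varphi$ has constant rank $e\le d$. We can therefore replace $e$ components of $z$ by $e$ components $\sigma$ of $\varphi$. The remaining components $z''$ of $z$ then drop out of $\varphi$. On a box in the new coordinates, $\varphi=(\sigma,Z(b,\sigma,c))$.

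Consider all functions $b\mapsto Z_i(b,\sigma,c)$, for all indices $i$ and all $(\sigma,c)$ in the box. Choose as many of them as possible, $y_1,\dots,y_N$, such that $dt,dy_1,\dots,dy_N$ are independent at some point. Put $y=(t,y_1,\dots,y_N)$ and complete it to coordinates $(y,b')$ on a box near that point. By maximality, $Z$ is independent of $b'$.

Put $\beta=(b',z'')$. Since $y$ depends only on $b$ and not on $w^{(q)}$, the derivative $Dy$ is a function of $b$. This proves (5), (a) and (c).

Suppose that (b) fails. By (6), $Z_yh$ is then independent of $\beta$. Each $y_l$ is a component of $Z$ at a particular value of $(\sigma,c)$, so $Dy_l$ is a component of $Z_yh$ at that value. Hence $h$ is independent of $\beta$ as well. All $D^j\pi$ are then functions of $(y,\sigma,c)$, which contradicts (c). □

**Proposition 6.** *Suppose that (1) has a general cascade of width at most $d$. Then there are a smooth curve $\Gamma:I\to\mathbb R^{N+1}$ and uncountably many states $x$ with the following property. There exist a curve $u(\tau)$ with $du/d\tau\ne0$ on $I$, and constant matrices $L$ and $\nu$ with $\operatorname{rank}\nu\ge n-d$, such that*
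$$\nu f(x,u(\tau))=L\,\Gamma(\tau),\qquad\tau\in I.\tag{7}$$
*The curve $u$ and the matrices may depend on $x$, but $\Gamma$ does not.*

*Proof.* By (b), there are a point $y_0$, a segment $\beta(\tau)$ and an open set of $(\sigma,c)$ on which $\frac d{d\tau}D\pi\neq0$. By (a), $x=\pi(y_0,\sigma,c)$ takes uncountably many values on this set. Apply (6) with $\Gamma(\tau)=h(y_0,\beta(\tau))$, $L=Z_y$ and $u(\tau)=\psi(y_0,\beta(\tau),\sigma,c)$. □

**Remark 7.** The ruled manifold criterion [4], [5] finds straight lines in the velocity sets $f(x,\mathcal U)$. Once integrations are allowed, the curve $\Gamma$ may be arbitrary, and (7) says nothing at a single state. The obstruction comes from using the same curve at a continuum of states.

## III. GENERIC SYSTEMS

Proposition 6 will settle class (G). In classes (A) and (D) the velocity sets are affine spaces, so a further obstruction is needed. We prepare it in two propositions, using the notation of Proposition 5.

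Call a vector field on an open set of points $(y,\sigma,c)$ *admissible* if it has the form
$$V=Y+\alpha(y,\sigma,c)\,\partial_\sigma,$$
where $Y$ is a vector field on the $y$-space alone, and $V\pi=f(\pi,u)$ for some function $u(y,\sigma,c)$. For each fixed $\beta$, the field $V^\beta=h\,\partial_y+(D\sigma)\partial_\sigma$ is admissible, and $V^\beta\pi=D\pi$.

**Proposition 8.** *In classes (A) and (D), some open set carries admissible fields $V_1,V_2$ for which $F_1=V_1\pi$ and $F_2=V_2\pi$ are pointwise independent.*

*Proof.* In class (A), use (b) to choose two values of $\beta$ giving different vectors $D\pi$. Both lie in $f_0+\operatorname{span}\{f_1,\dots,f_m\}$, which does not contain $0$. They are therefore independent.

In class (D), choose $\beta$ and a box on which $F_1=V^\beta\pi\ne0$. Suppose that $V\pi$ is a multiple of $F_1$ for every admissible $V$ on this box. For two admissible fields $V,\tilde V$ with inputs $u,\tilde u$, we have
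$$[V,\tilde V]\pi=\sum_i(V\tilde u_i-\tilde Vu_i)f_i+\sum_{i,j}(\tilde u_iu_j-u_i\tilde u_j)\,(\partial_xf_i)f_j.$$
The second sum vanishes because $u$ and $\tilde u$ are proportional. Thus the admissible fields form a Lie algebra.

On an open subset they span an involutive distribution of constant rank, along which $\pi$ has rank one. Let $\ell$ be a complete set of its first integrals. Locally, $\pi$ is then a function of $\ell$ and one scalar function $\lambda$. Since every $V^\beta$ is admissible, $D\ell=0$.

Consequently, $(t,\pi,\dots,D^k\pi)$ is a function of $t,\ell,\lambda,\dots,D^k\lambda$. Its rank is at most $\dim\ell+k+2\le2k$. As $m\ge2$, this contradicts (c). □

Write $V_a=Y_a+\alpha_a\partial_\sigma$ and $F_a=f(\pi,u^a)$ for $a=1,2$. For each $c$, the functions $Z,u^1,u^2$ solve the partial differential equations

$$Y_aZ+Z_\sigma f'(\pi,u^a)-f''(\pi,u^a)=0,\qquad a=1,2,\tag{8}$$

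in the variables $(y,\sigma)$. The fields $Y_1,Y_2$ do not depend on $\sigma$ or $c$.

We linearize (8), keeping $Y_1,Y_2$ fixed. Vary $Z$ by $\chi$, vary $u^a$ by $v^a$, and vary one vector field $f_{i_0}$ of the system by $H(x)$. In class (A), take $i_0=0$ and $\kappa_a=1$. In class (D), shrink the domain so that $u^1_{i_0}\neq0$ for some $i_0$, and take $\kappa_a=u^a_{i_0}$. The result is

$$V_a\chi-A_a\chi-\sum_{i=1}^m v^a_i\,\nu f_i(\pi)=\kappa_a\,\nu\,(H\circ\pi),\qquad a=1,2,\tag{9}$$

where $A_a=\nu\,\partial_{x''}f(\pi,u^a)$ and $\kappa_1\ne0$. An equation holds *to order $k$* at a point if it holds there together with all its $(y,\sigma)$-derivatives of order at most $k$.

**Proposition 9.** *Let $n-e\ge2+m(m+1)/2$. There are an integer $k$ and a nonempty open set of points $(y,\sigma,c)$ with the following property. At each of these points, solvability of (9) to order $k$ imposes at least $n+1$ independent linear conditions on $T^k_\pi H$.*

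*Proof.* ***Step 1: a field of coefficients.*** Consider the countable $\mathbb Q$-algebra generated by the coefficients of (9), the entries of $\nu,F_1,F_2$, and all their derivatives. The boundary of the zero set of each element is closed and nowhere dense. By Baire's theorem, some point lies on none of these boundaries.

At this point, every element is either nonzero or vanishes on a neighborhood. The germs therefore form an integral domain. Its fraction field $\mathcal F$ is a differential field of smooth germs, and no nonzero element of $\mathcal F$ vanishes at the point. We work over $\mathcal F$. Only finitely many germs will occur, so the final conclusions hold on a neighborhood.

***Step 2: passing to a nondegenerate subsystem.*** Let $\mu\le m$ be the rank of the vectors $\nu f_i(\pi)$, $1\le i\le m$, and put $r=n-e-\mu$. Multiply (9) by a matrix of rank $r$ annihilating these vectors. After a linear change of the unknown $\chi$, we obtain

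$$V_a\chi'-A_a'\chi'-B_a\chi''=\kappa_aE\,(H\circ\pi),\qquad a=1,2,\tag{10}$$

with $\dim\chi'=r$, $\dim\chi''=\mu$ and $\operatorname{rank}E=r$. The hypothesis gives

$$r\ge2+\mu(\mu-1)/2.\tag{11}$$

Suppose that the pencil $\xi_2B_1-\xi_1B_2$ has rank less than $\mu$ over $\mathcal F(\xi_1,\xi_2)$. For each positive integer $j$, choose $0\ne g_j\in\mathcal F^\mu$ with $B_1g_j=jB_2g_j$. Let $\delta$ be least such that $g_{\delta+1}$ lies in $\Lambda=\operatorname{span}\{g_1,\dots,g_\delta\}$. Then $\dim\Lambda=\delta$.

Writing $g_{\delta+1}=\sum c_jg_j$, we obtain the nontrivial relation
$$\sum_{j\le\delta}c_j(j-\delta-1)B_2g_j=0.$$
Thus $B_1\Lambda+B_2\Lambda=B_2\Lambda$ has dimension $\omega\le\delta-1$.

Multiply (10) by a matrix $R$ of rank $r-\omega$ with kernel $B_2\Lambda$. The resulting equations differentiate only $R\chi'$. The other unknowns in them are $\omega$ further components of $\chi'$ and the $\mu-\delta$ components of $\chi''$ modulo $\Lambda$. We again have a system of the form (10), with
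$$r_{\rm new}=r-\omega\ge r-(\mu-1),\qquad\mu_{\rm new}=\mu-\delta+\omega\le\mu-1.$$
These inequalities preserve (11).

After finitely many repetitions, the pencil has rank $\mu$, possibly with $\mu=0$. By (11), $r>\mu$. If (9) holds to order $k$, so does this final system.

***Step 3: a compatibility condition.*** Let $\mathcal D$ be the ring of differential operators in $(y,\sigma)$ over $\mathcal F$, and let $\mathcal D_j$ consist of those of order at most $j$. Write $\xi_a$ for the symbol of $V_a$. The symbols $\xi_1,\xi_2$ are independent linear forms.

Let $T$ be the $2r\times(r+\mu)$ matrix operator on the left of (10). Filter the row modules $\mathcal P=\mathcal D^{2r}$ and $\mathcal Q=\mathcal D^{r+\mu}$ by
$$\mathcal P_j=\mathcal D_j^{2r},\qquad\mathcal Q_j=\mathcal D_{j+1}^r\times\mathcal D_j^\mu.$$
Then $\mathcal P_jT\subset\mathcal Q_j$. On leading terms, $T$ acts as
$$T_0=\begin{pmatrix}\xi_1I&-B_1\\ \xi_2I&-B_2\end{pmatrix}.$$
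By Step 2, $T_0$ has full column rank. We use two facts.

(i) Let $s(\xi_1,\xi_2)$ be a nonzero maximal minor of $T_0$. It is homogeneous, say of degree $l$. Choose $S\in\mathcal D_l$ with symbol $s$. By Cramer's rule, $s$ times any polynomial row is a polynomial combination of the rows of $T_0$. Hence
$$S\mathcal Q_j\subset\mathcal P_{j+l}T+\mathcal Q_{j+l-1}.$$

(ii) There is $j_0\ge0$ with $\mathcal PT\cap\mathcal Q_j\subset\mathcal P_{j+j_0}T$ for all $j$. This is the standard comparison of good filtrations [13, App. D]. To see it, note that the leading terms of $\mathcal PT$ form a finitely generated module over a polynomial ring. Lift its generators and divide by them.

Since $r>\mu$, there is a nonzero homogeneous polynomial row $\theta(\xi_1,\xi_2)$ with $\theta\,(\xi_2B_1-\xi_1B_2)=0$. Then $(\xi_2\theta,-\xi_1\theta)T_0=0$. Any $C\in\mathcal P_j$ with this leading term satisfies $CT\in\mathcal Q_{j-1}$.

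Suppose that $C\in\mathcal P_j$ and $CT\in\mathcal Q_{j-g}$ with $g\ge1$. By (i), we can subtract an element of $\mathcal P_{j+l-g}$ from $SC$ to obtain $\tilde C\in\mathcal P_{j+l}$ with
$$\tilde CT\in\mathcal Q_{j+l-g-1}.$$
This raises $g$ by one and multiplies the leading term by $s$. After $j_0$ such steps, (ii) provides a final correction of lower order. We obtain $C\in\mathcal P_K$, for some $K$, with
$$CT=0\quad\text{and leading term}\quad s^{j_0}(\xi_2\theta,-\xi_1\theta).$$

Applying $C$ to (10) gives an equation $\mathcal C(H\circ\pi)=0$. The operator $\mathcal C$ has order $K$ and symbol
$$s^{j_0}(\kappa_1\xi_2-\kappa_2\xi_1)\,\theta E.\tag{12}$$
This is a nonzero polynomial row in $(\xi_1,\xi_2)$, because $\kappa_1\ne0$ and $E$ has full row rank.

On a covector $\pi^*\eta$ pulled back from $\mathcal X$, we have $\xi_a=\eta(F_a)$. By Proposition 8, these two numbers can be prescribed arbitrarily. Hence, at each point of a neighborhood, the linear functional
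$$H\mapsto V_1^j\,\mathcal C(H\circ\pi)$$
has order exactly $K+j$ in $H$. The functionals with $j=0,\dots,n$ are therefore independent. They all vanish if (9) holds to order $k=K+n$. □

**Theorem 10.** *Let the data of the system be jet-generic. In class (G), the width of the system is $n-m$. In classes (A) and (D), it is at least $n-1-m(m+1)/2$.*

*Proof.* The upper bound $n-m$ is shown in the Appendix. We prove the lower bounds by contradiction.

***Case 1: class (G).*** Assume there is a general cascade of width $d\le n-m-1$. Apply Proposition 6. We may assume that $0\in I$, and we retain $m+1$ independent rows of $\nu$ in (7).

Let $A\subset J^k$ consist of the polynomial maps $P$ on $\mathbb R^n\times\mathbb R^m$ for which
$$\nu P(0,v(\tau))\equiv L\Gamma(\tau)\pmod{\tau^{k+1}}$$
holds for some $\nu$ of size $(m+1)\times n$ and full rank, some $L$, and some polynomial curve $v$ of degree at most $k$ with $v(0)=0$ and $\frac{dv}{d\tau}(0)\ne0$. The set $A$ is semialgebraic.

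For fixed $\nu,L,v$, the congruence imposes $(m+1)(k+1)$ independent affine conditions on $P$. The triple $(\nu,L,v)$ has $(m+1)(n+N+1)+mk$ parameters. Therefore
$$\operatorname{codim}A\ge k-(m+1)(n+N),$$
which exceeds $n+m$ for large $k$. By (7), however, $T^k_{(x,u(0))}f\in A$ for infinitely many $x$. This contradicts jet-genericity.

***Case 2: classes (A) and (D).*** Assume there is a general cascade of width $d\le n-2-m(m+1)/2$. Since $e\le d$, Propositions 8 and 9 apply. Take $k$ from Proposition 9, and fix a value $y_0$ occurring in its open set.

Consider the following Taylor coefficients:

- those of $Z$ at $(y_0,\sigma)$, of orders $1,\dots,k+1$;
- those of $u^1,u^2$ at $(y_0,\sigma)$, of orders at most $k$;
- those of the data at $x=\pi(y_0,\sigma,c)$, of orders at most $k$.

The requirement that (8) hold to order $k$ is a system of polynomial equations in these quantities. Its coefficients depend only on the jets of $Y_1,Y_2$ at $y_0$. In particular, it is the same system for all $(\sigma,c)$. Let $\mathcal S$ be its solution set, and let $\mathrm{pr}$ be the projection onto the Taylor polynomial of the data.

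Let $\mathcal S'\subset\mathcal S$ consist of the points where $\mathrm{pr}$ maps the kernel of the Jacobian of these equations onto a subspace of codimension greater than $n$. This set is semialgebraic. Stratify it by finitely many manifolds. Their tangent spaces lie in the kernels just mentioned, so $\mathrm{pr}$ has corank greater than $n$ on each stratum. Hence $A=\mathrm{pr}(\mathcal S')$ is semialgebraic of codimension greater than $n$.

Every $(\sigma,c)$ in a suitable open set gives a point of $\mathcal S'$. Indeed, a kernel vector whose projection varies only $f_{i_0}$ is a solution of (9) to order $k$. By Proposition 9, the projected kernel meets the space of such variations in codimension at least $n+1$. It thus has codimension at least $n+1$ in the whole space.

The Taylor polynomial of the data therefore lies in $A$ at every one of the points $\pi(y_0,\sigma,c)$. By Proposition 5(a), there are infinitely many such points. This contradicts jet-genericity. □

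Proposition 4, Theorem 10 and the Appendix together prove the table in the Introduction for a residual set of systems in each class.

**Remark 11.** In classical formulas for Monge equations, the independent variable is itself expressed through a free parameter $\tau$. The result for class (D) covers such formulas. Substituting an arbitrary function of $t$ for $\tau$ turns them into cascades, with the same block dimensions and the same linear blocks.

For $m=2$ and $n=5$, generic systems correspond locally to Monge equations $z'=F(x,y,y',y'',z)$ [14, §76]. Hilbert's equation needs one quadrature. Theorem 10 shows that the equation of a generic distribution cannot be solved by any number of quadratures and linear differential equations.

## IV. EXAMPLE

We consider (3) on the domain $|x_i|<1$, $u>2n$. Since $\dot x_2/\dot x_1=u$, it belongs to class (G). Its data is algebraic, so we use Proposition 6 directly.

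**Proposition 12.** *The system (3) has width $n-1$.*

*Proof.* Assume there is a general cascade of width at most $n-2$, and apply Proposition 6. Replace $I$ by a subinterval for which the complex Zariski closure $W$ of $\Gamma(I)$ is minimal.

Then $W$ is irreducible. Indeed, if a product of two polynomials vanishes on $\Gamma(I)$, one factor vanishes on the image of a subinterval, and hence on $W$. Choose a normal projective variety with function field $\mathbb C(W)$. Let $\mathfrak S$ be the finite set of its prime divisors along which some coordinate function of $W$ has a pole.

Let $x$ be one of the uncountably many states in Proposition 6. Since $\operatorname{rank}\nu\ge2$, there are linearly independent polynomials $P_1,P_2$ of degree less than $n$ such that
$$g_j(u)=P_j(u)/\Pi^n,\qquad j=1,2,$$
become linear functions of $\Gamma(\tau)$ when $u=u(\tau)$. As $u(\tau)$ is nonconstant, this defines an embedding $\mathbb C(g_1,g_2)\to\mathbb C(W)$.

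By Lüroth's theorem, $\mathbb C(g_1,g_2)=\mathbb C(\rho)$ for a rational function $\rho(u)$. This field contains $P_1/P_2$, so $\deg\rho\le n-1$. Write $g_1=G(\rho)$, and let $\hat\rho\in\mathbb C(W)$ be the image of $\rho$.

Every root of $\Pi$ is a pole of $g_1$, since $\deg P_1<n$. Hence $\rho$ maps the roots of $\Pi$ to poles of $G$. The values $\rho(1),\dots,\rho(2n-1)$ include at least three distinct points. After a Möbius transformation of $\rho$, we may assume that they include $0,1,\infty$.

If $\hat\rho$ takes a pole of $G$ as its constant value along a prime divisor, then $G(\hat\rho)$ has a pole there. The function $G(\hat\rho)$ is linear on $W$, so that divisor belongs to $\mathfrak S$. In particular, the divisors of $\hat\rho$ and $1-\hat\rho$ are supported in $\mathfrak S$.

There are countably many such pairs of divisors. Each pair determines the nonconstant function $\hat\rho$: a relation $1-\lambda\hat\rho=\lambda'(1-\hat\rho)$ with constants $\lambda,\lambda'$ forces $\lambda=1$. Thus $\hat\rho$ belongs to a countable set independent of $x$.

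A nonconstant $\hat\rho$ takes every value along some prime divisor. The poles of $G$ are therefore among its finitely many constant values along members of $\mathfrak S$. It follows that all $\rho(l)$ and $\rho(x_i)$ lie in a countable set independent of $x$.

A rational function of degree at most $n-1$ is determined by its values at $1,\dots,2n-1$. So there are only countably many possibilities for $\rho$, and then for each $x_i$. This contradicts the uncountability of the set of states. The upper bound $n-1$ is given in the Appendix. □

Adjoin $m-1$ uncoupled integrators to (3). A general cascade for the enlarged system projects to one for (3). We thus obtain an explicit rational system of width $n-m$ for every pair $n>m\ge1$, where $n$ now denotes the total number of states.

## V. CONCLUSIONS

For a generic system, auxiliary variables and linear equations do not lower the order $n-m$ of the nonlinear system that has to be integrated. For generic control-affine and driftless systems, they lower it by at most an amount depending only on $m$.

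We have not determined the exact generic width of control-affine systems with $m\ge2$, or of driftless systems with $m\ge3$. The explicit examples belong to class (G). It also remains to find a test that decides whether a given system has width zero.

## APPENDIX

### A. Cascades of Width $n-m$ and $n-2$

Since $\partial_uf$ has rank $m$, there are locally $m$ state components $w$ such that $u$ is a function of $(x,\dot w)$. Regard $w$ as arbitrary. The other $n-m$ state equations form one block. This cascade produces all trajectories near a given one, so it is general.

In class (A) with $m=1$, generically $f_1$ and $[f_0,f_1]$ are independent at some point. Choose $w(x)$ with $L_{f_1}w=0$ and $L_{f_1}L_{f_0}w\ne0$ nearby. Then $w$ and $\dot w=L_{f_0}w$ are part of a coordinate system, and $\ddot w$ determines $u$. The remaining $n-2$ equations form one block.

### B. A Cascade of Width $n-4$

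For $n=5$, the following is Goursat's normal form [14, §76]. We use the symplectic description of abnormal curves, as in [15].

In class (D) with $m=2$, put $f_3=[f_1,f_2]$. Generically, $f_1,f_2,f_3,[f_1,f_3]$ are independent at some point. Let $\Sigma\subset T^*\mathcal X$ be the annihilator of $f_1,f_2,f_3$, and work near a covector in $\Sigma$ that does not annihilate $[f_1,f_3]$.

The Poisson brackets of the three functions defining $\Sigma$ form a matrix of rank two. Hence the canonical two-form on $\Sigma$, which has dimension $2n-3$, has a one-dimensional kernel. This kernel projects to a nonzero combination of $f_1,f_2$. By Darboux's theorem, the form is $\sum_{i=1}^{n-2}dP_i\wedge dQ_i$.

The fiber of $\Sigma$ is isotropic, has dimension $n-3$, and is not tangent to the kernel. After a linear symplectic change, $dP_1,\dots,dP_{n-3}$ are independent on it. A common level set of these functions is then the graph of a one-form $\theta$ annihilating $f_1,f_2,f_3$, with $d\theta=dw_1\wedge d\eta$ for two functions $w_1,\eta$. Locally,
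$$\theta=dw_2-\eta\,dw_1.$$

We have $d\theta(f_1,f_2)=0$ and $d\theta(f_1,f_3)\ne0$. Replacing $(w_1,\eta)$ by $(\eta,-w_1)$ if necessary, and adjusting $w_2$, we may assume $dw_1(f_1)\ne0$. There is then a function $\vartheta$ such that $\theta'=d\eta-\vartheta\,dw_1$ annihilates $f_1,f_2$. Since $d\theta=dw_1\wedge\theta'$, we have $\theta'(f_3)\ne0$. Consequently,
$$(dw_1\wedge d\vartheta)(f_1,f_2)=-\theta'(f_3)\ne0.$$

Thus $w_1,w_2,\eta,\vartheta$ are independent, and $(\dot w_1,\dot\vartheta)$ determines the input. Take $w_1,w_2$ arbitrary with $\dot w_1\neq0$, and set
$$\eta=\dot w_2/\dot w_1,\qquad\vartheta=\dot\eta/\dot w_1.$$
The remaining $n-4$ state equations form one block. This cascade locally produces all trajectories with $\dot w_1\ne0$, so it is general.
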